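\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Poincar\'e--Hardy inequalities and isolated flats]{The optimal decay of Poincar\'e--Hardy weights \\ on Cartan--Hadamard manifolds with isolated flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hardy inequalities for $-\Delta-\lambda_1(M)$, where $M$ is a non-flat Cartan--Hadamard manifold with a compact quotient and $\lambda_1(M)$ is the bottom of its spectrum. On the hyperbolic space the optimal weight decays like $r^{-2}$. We show that this is \emph{not} a general feature of nonpositive curvature: in every dimension $N\geq6$ there is such a manifold on which no weight $c(1+r)^{-\beta}$ with $\beta<3$ is allowed. We also determine the optimal exponent on all such manifolds with isolated flats. It is attained, it equals $2$ or $3$, and it equals $2$ if $N\leq5$. The two cases are characterized by the Green function. The proofs rest on Ancona inequalities at the bottom of the spectrum, which we derive from a rough Hardy inequality valid on every nonamenable covering with the rapid decay property. As applications we find the borderline decay of potentials producing infinitely many eigenvalues, and we show that the $t^{-3/2}$ law for the heat kernel in negative curvature fails for some manifolds with isolated flats.
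\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Cartan--Hadamard manifold of dimension $N\geq3$, and let $r$ be the distance from a point $o$. The Hardy inequality holds on $M$ with its Euclidean constant \cite{Ca}, and negative curvature leaves room for additional terms. On the hyperbolic space a Hardy term survives even after the whole spectral gap has been subtracted: by \cite{AK,BGG},
\begin{equation}\label{hyp}
\int_{\hn}|\nabla u|^2-\Big(\frac{N-1}{2}\Big)^2\int_{\hn}u^2\geq\frac14\int_{\hn}\frac{u^2}{r^2}\qquad\forall\,u\in C_c^\infty(\hn).
\end{equation}
Berchio, Ganguly, Grillo and Pinchover \cite{BGGP} placed \eqref{hyp} in a family of inequalities that are critical in the sense of \cite{DFP}, and transferred them to manifolds with an upper curvature bound. Related results are known on model manifolds, harmonic manifolds and trees \cite{BSV,FP,FR,FLLM}.

These results are proved with radial solutions. On a manifold without symmetry they give an inequality at the level of a \emph{comparison model}, which is usually strictly below
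\[
\lambda_1(M):=\inf_{u\in C_c^\infty(M)\setminus\{0\}}\frac{\int_M|\nabla u|^2}{\int_Mu^2}.
\]
For instance, if $M$ has a compact quotient and curvature at most $-1$, then $\lambda_1(M)=(N-1)^2/4$ only for $M=\hn$, see \cite{JZ}. The question of how much the \emph{sharp} Poincar\'e inequality of $M$ can be improved is thus a different one. We ask for which $\beta$ there is $c>0$ such that
\begin{equation}\label{H}
Q(u):=\int_M|\nabla u|^2-\lambda_1(M)\int_Mu^2\geq c\int_M\frac{u^2}{(1+r)^{\beta}}\qquad\forall\,u\in C_c^\infty(M).\tag{$H_\beta$}
\end{equation}
Some homogeneity is needed, since $\lambda_1(M)$ may otherwise be an eigenvalue. We assume that $M$ covers a closed manifold. Our results are as follows.

\medskip
\noindent$\bullet$ \textbf{Failure of the inverse square law.} Inequality $(H_2)$ holds on $\R^N$ and on $\hn$, so one might expect it on all these manifolds. In every dimension $N\geq6$ we construct a closed manifold of nonpositive curvature whose universal cover violates \eqref{H} for every $\beta<3$.

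\medskip
\noindent$\bullet$ \textbf{The optimal exponent on manifolds with isolated flats.} We find the best exponent on the class of manifolds studied by Hruska and Kleiner \cite{HK}. This class contains the universal covers of closed negatively curved manifolds, and of those obtained by gluing or closing hyperbolic cusps. Inequality $(H_3)$ always holds, and $(H_2)$ always holds if $N\leq5$.

The loss of one power has the following origin. A flat of dimension at least five may carry a ground state that is periodic along the flat. If this state has infinite mass per period, the mass within distance $R$ of the flat grows essentially like $R$. Localizing the state along the flat at scale $R$ nevertheless costs an energy of only $R^{-2}$ per period.

\medskip
\noindent$\bullet$ \textbf{Ancona inequalities from a rough Hardy inequality.} We first prove \eqref{H} with some large $\beta$ whenever the deck group is nonamenable and has the rapid decay property. An Agmon estimate turns this into Ancona's inequalities at $\lambda_1(M)$, and these in turn give the sharp exponent. Ancona's inequalities \cite{An} were extended to the bottom of the spectrum by Gou\"ezel \cite{Go} for random walks on hyperbolic groups, by Ledrappier and Lim \cite{LL} in negative curvature, and by Dussaule and Gekhtman \cite{DG} for random walks on relatively hyperbolic groups. Their proofs use barriers instead.

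\medskip
\noindent$\bullet$ \textbf{Relation with random walks.} The notions of convergence and degeneracy used below come from random walks. The discrete counterparts of Theorem \ref{main}(iv) are in \cite{DG,Du}. Convergent walks on free products go back to Cartwright \cite{Cw}. The work closest to our example is that of Dussaule, Peign\'e and Tapie \cite{DPT}. They found divergent degenerate walks on $\Z^3*\Z^5$ and $\Z^3*\Z^6$ by an intermediate value argument, and computed their return probabilities. That argument uses explicit formulas for free products, which have no counterpart on the manifolds considered here. None of these papers deals with Hardy inequalities.

\medskip
\noindent$\bullet$ \textbf{Plan of the paper.} Section \ref{s2} contains the statements. The rough inequality is proved in Section \ref{s3} and Ancona's inequalities in Section \ref{s4}. Sections \ref{s5} and \ref{s6} give the sharp inequalities and their optimality. The examples are constructed in Section \ref{s7}.

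\section{Main results}\label{s2}

Throughout, $M$ is a connected normal Riemannian covering of a closed manifold, with nonamenable deck group $\Gamma$, and $P:=-\Delta-\lambda_1(M)$. The operator $P$ is subcritical (see Lemma \ref{sub}), and $\cG_0$ denotes its minimal positive Green function. Our main assumption is the following.
\begin{itemize}
\item[(IF)] $\Gamma$ is non-elementary and hyperbolic relative to a finite, possibly empty, family $H_1,\dots,H_m$ of infinite virtually abelian subgroups.
\end{itemize}
By \cite{HK}, a non-flat Cartan--Hadamard manifold with a compact quotient satisfies (IF) exactly when it has \emph{isolated flats}. The $H_i$ can then be taken to represent the stabilizers of the maximal flats, and their ranks are the dimensions of these flats.

We say that $M$ is \emph{convergent} if
\[
\int_{\{r>1\}}\cG_0(o,\cdot)^2<\infty,
\]
and \emph{divergent} otherwise. We say that $H_i$ is \emph{degenerate} if
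\[
\sum_{b\in H_i\setminus\{1\}}\cG_0(o,bo)=\infty.
\]

\begin{thm}\label{main}
Assume {\rm(IF)}.
\begin{itemize}
\item[(i)] Inequality $(H_3)$ holds, and \eqref{H} fails for every $\beta<2$.
\item[(ii)] If no $H_i$ is degenerate, or if $M$ is convergent, then $(H_2)$ holds.
\item[(iii)] If $M$ is divergent and some $H_i$ is degenerate, then \eqref{H} fails for every $\beta<3$.
\item[(iv)] A degenerate $H_i$ has rank at least $5$. If $M$ is convergent, some $H_i$ is degenerate.
\end{itemize}
\end{thm}

Hence there is a least exponent $\beta(M)$ for which \eqref{H} holds, and $\beta(M)\in\{2,3\}$. The flats of a non-flat manifold have dimension at most $N-1$, so we obtain the following.

\begin{cor}\label{low}
Let $M$ be a non-flat Cartan--Hadamard manifold with a compact quotient and isolated flats. If $N\leq5$, or more generally if $M$ contains no flat of dimension $5$, then $\beta(M)=2$.
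\end{cor}

The restriction on the dimension is sharp.

\begin{thm}\label{example}
For every $N\geq6$ there is a closed $N$-dimensional manifold with a continuous path $(g_s)_{s\in[-1,1]}$ of smooth metrics of nonpositive curvature whose universal covers $M_s$ have isolated flats and satisfy:
\begin{itemize}
\item[(i)] for $M_{-1}$ no $H_i$ is degenerate;
\item[(ii)] $M_1$ is convergent;
\item[(iii)] $\beta(M_{s_*})=3$ for some $s_*\in(-1,1)$.
\end{itemize}
\end{thm}

\begin{rem}
The best Hardy constant
\[
I(\lambda)=\inf_u\frac{\int|\nabla u|^2-\lambda\int u^2}{\int u^2r^{-2}}
\]
is studied on $\hn$ in \cite{BGGP}, where $I(\lambda_1)=1/4$. On $M_{s_*}$ one has $I(\lambda_1)=0$, although $P$ is subcritical.
\end{rem}

We give two applications. The first concerns borderline potentials at infinity.

\begin{cor}\label{pot}
Assume {\rm(IF)}, and let $\alpha,\gamma>0$. The operator $-\Delta-\gamma(1+r)^{-\alpha}$ has finitely many eigenvalues below $\lambda_1(M)$ if $\alpha>\beta(M)$, and infinitely many if $\alpha<\beta(M)$.
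\end{cor}

The second concerns the heat kernel $k_t$. On the universal cover of a closed negatively curved manifold, $t^{3/2}e^{\lambda_1t}k_t(o,o)$ has a positive limit \cite{LL}. This does not extend to manifolds with isolated flats.

\begin{cor}\label{heat}
On the manifold $M_1$ of Theorem \ref{example}, $t^2e^{\lambda_1t}k_t(o,o)\to0$ as $t\to\infty$.
\end{cor}

Finally we state the rough inequality. Recall that $\Gamma$ has the \emph{rapid decay property} (RD) if there are $C,l>0$ such that $\|f*f'\|_2\leq CR^l\|f\|_2\|f'\|_2$ whenever $f$ is supported in the ball of radius $R\geq1$ about the identity. Groups satisfying (IF) have (RD), as do groups acting properly and cocompactly on CAT(0) cube complexes \cite{CR,DS}.

\begin{thm}\label{rough}
If the nonamenable group $\Gamma$ has {\rm(RD)}, then \eqref{H} holds for some $\beta<\infty$.
\end{thm}

\noindent\textbf{Open problems.} Our constants are not explicit. We do not know whether \eqref{H} holds for some $\beta$ on every non-flat Cartan--Hadamard manifold with a compact quotient, nor whether Corollary \ref{low} holds when the flats are not isolated.

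\section{A polynomial weight: proof of Theorem \ref{rough}}\label{s3}

In Section \ref{s7} we need estimates that are uniform in the metric, so we work with families from the start.

Fix a $\Gamma$-invariant metric $g_0$. The distance $\dd$, balls and geodesics of $M$ always refer to $g_0$. We identify $x\in\Gamma$ with $xo$, so that $o$ is the neutral element, and we write $|x|=\dd(o,x)$ and $\jp x=1+|x|$. Fix $\rho\geq1$ such that the balls $B_x:=B(x,\rho)$, $x\in\Gamma$, cover $M$.

A family of smooth metrics $g$ is \emph{bounded} if $C^{-1}g_0\leq g\leq Cg_0$ and each $g$ is invariant under a finite index subgroup $\Gamma_g$ of $\Gamma$. Gradients, integrals, $\lambda_1$, $P$ and $Q$ refer to $g$. A bounded family is \emph{admissible} if, for all $u\in H^1(M)$,
\begin{gather}
\int_{B_o}u^2\leq CQ(u),\label{A1}\\
\int_Mu^2\leq CQ(u)+C\sum_{x\in\Gamma_g}\int_{B_x}u^2.\label{A2}
\end{gather}
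Note that \eqref{A2} is trivial when $\Gamma_g=\Gamma$. For $0<\eps\leq1$ put $P_\eps=P+\eps$ and $Q_\eps(u)=Q(u)+\eps\int u^2$. Unless otherwise stated, \emph{constants depend neither on $\eps$ nor on the member of the family}.

We use three standard formulas, which hold also for $\eps=0$:
\begin{gather}
Q_\eps(\phi w)=\int w^2|\nabla\phi|^2+\int\phi^2w\,P_\eps w,\label{id}\\
Q_\eps(u)\geq\int h^2|\nabla(u/h)|^2\quad\text{if }h>0,\ P_\eps h\geq0,\label{gs}\\
\sum_jQ(\zeta_ju)=Q(u)+\int u^2\sum_j|\nabla\zeta_j|^2\quad\text{if }\sum_j\zeta_j^2=1.\label{ims}
\end{gather}

For $p,q\in M$ set
\[
v_p=P_\eps^{-1}\mathbf 1_{B_p}\in H^1(M),\qquad \bar u(q)=\int_{B_q}u,\qquad G(p,q)=\bar v_p(q),\qquad G(q)=G(o,q).
\]
The kernel $G$ is positive and symmetric. For finitely supported $f$ on $\Gamma$,
\begin{equation}\label{var}
G[f]:=\sum_{x,y}f(x)f(y)G(x,y)=\sup_{u\neq0}\frac{\big(\sum_xf(x)\bar u(x)\big)^2}{Q_\eps(u)}.
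\end{equation}
The same formula gives $G(p,p)\geq c$, so $v_p\geq c$ on $B_p$ by the weak Harnack inequality. Therefore $|\Delta v_p|\leq Cv_p$ on all of $M$, and Harnack's inequality yields
\begin{equation}\label{har}
v_p\asymp G(p,q)\ \text{ on }B_q,\qquad v_p(q)\leq Ce^{C\dd(q,q')}v_p(q').
\end{equation}
Thus a bounded displacement of an argument of $G$ changes it by a bounded factor. Moreover $\sum_{x\in\Gamma}G(x)^2\asymp\|v_o\|_2^2$, which is finite for each $\eps>0$.

\begin{lem}\label{dual}
Let $w:\Gamma\to[0,1]$. For a bounded family the following are equivalent, up to the value of $C$:
\begin{itemize}
\item[(a)] $G[f]\leq C\sum f^2/w$ for all $\eps$ and all $f\geq0$ with finite support in $\{w>0\}$;
\item[(b)] $\sum w\,\bar u^2\leq CQ(u)$ for all $u$;
\item[(c)] $\sum_xw(x)\int_{B_x}u^2\leq CQ(u)$ for all $u$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $u\geq0$. By \eqref{var}, (a) and (b) are equivalent, and clearly (c) implies (b). There is $h>0$ with $Ph=0$, see \cite{Su}. The Harnack and Poincar\'e inequalities give
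\[
\int_{B_x}u^2\leq C\bar u(x)^2+C\int_{B(x,\rho+1)}h^2|\nabla(u/h)|^2.
\]
Summing over $x$ and using \eqref{gs}, we see that (b) implies (c).
\end{proof}

The next lemma is a uniform version of the classical transience of nonamenable coverings at the bottom of the spectrum.

\begin{lem}\label{sub}
If all the groups $\Gamma_g$ of a bounded family contain a fixed nonamenable group $\Gamma_\infty$, then \eqref{A1} holds. In particular, a bounded family of $\Gamma$-invariant metrics is admissible.
\end{lem}

\begin{proof}
There are a finite set $\Sigma\subset\Gamma_\infty$ containing $o$ and $\eta>0$ such that
\[
\max_{\sigma\in\Sigma}\|f(\cdot\,\sigma)-f\|_2\geq\eta\|f\|_2\qquad\forall f\in\ell^2(\Gamma_\infty).
\]
Suppose that $u\geq0$, $\int_{B_o}u^2=1$ and $Q(u)<\tau^2$. Choose $\eps$ with $Q_\eps(u)<\tau^2$, and put $f(x)=\|v_o\|_{L^2(B_x)}$ and $\alpha_\sigma=\|u\|_{L^2(B_\sigma)}$.

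For $x\in\Gamma_\infty$, apply \eqref{gs} with $h=v_o\circ x$. By \eqref{har} and the Poincar\'e inequality on a fixed ball, there is $c_x\geq0$ such that $\|u-c_xh\|_{L^2(B_\sigma)}\leq C\tau$ for all $\sigma\in\Sigma$. Hence $|\alpha_\sigma-c_xf(x\sigma)|\leq C\tau$. Since $\alpha_o=1$ and $f(x\sigma)\leq Cf(x)$, we get
\[
|f(x\sigma)-\alpha_\sigma f(x)|\leq C\tau f(x).
\]
Taking $\ell^2$ norms gives first $|\alpha_\sigma-1|\leq C\tau$ and then $\eta\leq C\tau$.
\end{proof}

We also need a weighted form of \eqref{A2}. There is $\kappa_0>0$ such that, if $0<\omega\leq1$ and $|\nabla\omega|\leq\kappa_0\omega$, then
\begin{equation}\label{A2w}
\int\omega^2u^2\leq CQ(u)+C\sum_{x\in\Gamma_g}\int_{B_x}\omega^2u^2.
\end{equation}
Indeed, \eqref{ims} for the functions $\omega/2$ and $(1-\omega^2/4)^{1/2}$ gives $Q(\omega u)\leq4Q(u)+C\kappa_0^2\int\omega^2u^2$. Now apply \eqref{A2} to $\omega u$.

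Theorem \ref{rough} is a special case of the following statement.

\begin{prop}\label{poly}
Let $\Gamma$ have {\rm(RD)}. For an admissible family there are $k,c>0$ such that
\begin{equation}\label{polyH}
Q(u)\geq c\int(1+\dd(p,\cdot))^{-k}u^2\qquad\forall\,p\in M,\ u\in H^1(M).
\end{equation}
Moreover, $G(p,p)=Q_\eps(v_p)\leq C$ for all $p\in M$, and
\begin{equation}\label{super}
G(x,y)G(y,z)\leq CG(x,z)\qquad\forall\,x,y,z\in\Gamma.
\end{equation}
\end{prop}

\begin{proof}
If $G(y,y)\leq C$, then $v_x\geq cG(x,y)v_y$ on $B_y$ by \eqref{har}, and hence on $M$ by the maximum principle for $P_\eps$. This gives \eqref{super} for such $y$. By \eqref{A1} and \eqref{var}, this includes all $y\in\Gamma_g$.

For $R\geq1$ let $f$ be the restriction of $G$ to $\{x\in\Gamma_g:|x|\leq R\}$, and let $S(R)=\|f\|_2^2$. Since $G(x)G(y)\leq CG(xy)$ on $\Gamma_g$, (RD) yields
\[
S(R)^2=\sum_{x,y}f(x)^2f(y)^2\leq C\sum_zG(z)\,(f*f)(z)\leq CS(2R)^{1/2}R^lS(R).
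\]
The finite number $A=\sup_{R\geq1}R^{-2l}S(R)$ therefore satisfies $A\leq CA^{1/2}$. Thus $S(R)\leq CR^{2l}$.

By (RD) again, the matrix $G(x,y)$ restricted to $\Gamma_g\cap B(p,R)$ has operator norm at most $CR^{2l}$. Apply Lemma \ref{dual} and sum over $R=2^j$. With $k=2l+1$ we obtain
\[
\sum_{x\in\Gamma_g}(1+\dd(p,x))^{-k}\int_{B_x}u^2\leq CQ(u).
\]
Now \eqref{polyH} follows from \eqref{A2w} with $\omega=(1+\kappa\,\dd(p,\cdot))^{-k/2}$ and $\kappa$ small. It implies $G(p,p)\leq C$ for all $p$, and hence \eqref{super} in general.
\end{proof}

As $\eps\downarrow0$, the kernel $G$ increases to a finite kernel $G_0$, and $G_0(x)\asymp\cG_0(o,x)$ for $x\in\Gamma\setminus\{o\}$. So $H_i$ is degenerate exactly when $\sum_{H_i}G_0=\infty$. Likewise, $M$ is convergent exactly when $\sum_\Gamma G_0^2<\infty$, that is, when $\sup_\eps\|v_o\|_2<\infty$.

\section{Ancona inequalities and estimates along the flats}\label{s4}

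From now on we assume (IF).

\subsection{Geometric preliminaries}
Let $Y$ be the Cayley graph of $\Gamma$ with a combinatorial horoball attached along each left coset of each $H_i$. It is a proper Gromov hyperbolic space in which the horoballs are uniformly quasiconvex \cite{GM}. Using the Gromov product of $Y$, set
\[
I_D(x,z)=\{y\in\Gamma:(x|z)_y\leq D\}.
\]
Let $\cX$ be the family of left cosets of $H_0:=\{o\},H_1,\dots,H_m$. Each point of $\Gamma$ lies in $m+1$ of them. For $X\in\cX$ let $\Pi_X:\Gamma\to X$ be a nearest point projection for $\dd_Y$, chosen so that $\Pi_{yX}(yx)=y\Pi_Xx$. Finally, let $\delta_y$ be the \emph{Floyd distance} on $M$, obtained by multiplying the length element of $g_0$ by $e^{-a\dd(y,\cdot)}$.

We collect the known facts that we need.

\begin{lem}\label{geo}
One can fix $a>0$ and $D_0>0$ such that the following statements hold, with $I:=I_{D_0}$.
\begin{itemize}
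\item[(a)] If $y\in I_D(x,z)$ and $x\neq z$, then $\delta_y(x,z)\geq\delta(D)>0$.
\item[(b)] If $y\in I_D(x,z)$, then $y$ is within distance $C(D)$ of every minimizing geodesic of $M$ from $x$ to $z$.
\item[(c)] If $y,y'\in I_D(x,z)$ and $\dd_Y(y',z)\leq\dd_Y(y,z)$, then $y'\in I_{D'}(y,z)$, where $D'=D'(D)$.
\item[(d)] $\Pi_Xx\in I(x,z)$ whenever $z\in X$ or $\dd(\Pi_Xx,\Pi_Xz)\geq D_0$.
\item[(e)] For all $x_1,x_2,x_3\in\Gamma$ there is $X\in\cX$ with $\Pi_Xx_i\in I(x_i,x_j)$ for all $i\neq j$.
\item[(f)] Let $\cX(x)=\{X\in\cX:\Pi_Xo,\Pi_Xx\in I(o,x)\}$ and $\ell_X(x)=1+\dd(\Pi_Xo,\Pi_Xx)$. Then $\sum_{X\in\cX(x)}\ell_X(x)\asymp\jp x$.
\end{itemize}
\end{lem}

\begin{proof}
By Gerasimov's theorem \cite{Ge}, for small $a$ the identity of $\Gamma$ extends to a continuous map from its compact Floyd completion to $\Gamma\cup\partial Y$. So if $x_n\neq z_n$ and $\delta_o(x_n,z_n)\to0$, then $(x_n|z_n)_o\to\infty$. This is (a). A minimizing geodesic avoiding $B(y,R)$ has $\delta_y$-length at most $C(1+R)e^{-aR}$, so (a) implies (b).

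Statements (c) and (d) are standard properties of geodesics and of projections to quasiconvex sets in a hyperbolic space. For (e), take a point of $Y$ close to the three sides of the triangle. If it is within bounded distance of some $y\in\Gamma$, take $X=\{y\}$. Otherwise all three sides enter the horoball over one coset $X$, and every geodesic from $x_i$ to this horoball passes close to $\Pi_Xx_i$.

By (b) and (d), $\Pi_Xx$ is within bounded distance of every $\dd$-nearest point of $X$ to $x$. Sisto's distance formula \cite{Si} then states that, for large $L$, $\jp x$ is comparable to
\[
1+\hat\dd(o,x)+\sum_{X:\ \ell_X(x)>L}\ell_X(x),
\]
where $\hat\dd$ is the distance in the coned-off Cayley graph. The cosets in this sum belong to $\cX(x)$ by (d), and so do the singletons contained in $I(o,x)$. The points of $\Gamma$ on a $Y$-geodesic form a path in the coned-off graph, so $\hat\dd(o,x)\leq\#I(o,x)$. Finally $\#\cX(x)\leq(m+1)\#I(o,x)\leq C\jp x$ by (b). This gives (f).
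\end{proof}

\subsection{Ancona inequalities}
We use an induction over concentric balls, as in \cite{GGPY}. The error at each step is controlled by Agmon's method \cite{Ag}. The point is that, far from $y$, the polynomial weight in \eqref{polyH} is much larger than the squared gradient of a Floyd distance.

\begin{prop}\label{anc}
For an admissible family and every $D$,
\begin{equation}\label{ancona}
G(x,z)\leq C(D)\,G(x,y)G(y,z)\qquad\text{if }y\in I_D(x,z).
\end{equation}
\end{prop}

\begin{proof}
Fix $y$. In this proof $r=\dd(y,\cdot)$, $v=v_y$ and $\delta=\delta(D)$, and $W=c(1+r)^{-k}$ is the weight in \eqref{polyH}. Let $\cG$ be the integral kernel of $P_\eps^{-1}$. By Harnack's inequality,
\begin{equation}\label{off}
\cG(p,q)\leq Cv_p(q)\qquad\text{if }\dd(p,q)\geq\delta/2.
\end{equation}
For $n\geq2$ put $t_n=\delta(1-1/n)$, and let $K_n$ be the least constant such that
\[
\cG(p,q)\leq K_nv(p)v(q)\qquad\text{whenever }r(p)\leq n+1,\quad r(q)\leq n,\quad\delta_y(p,q)\geq t_n.
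\]
Since $\delta_y\leq\dd$, \eqref{har} and \eqref{off} give $K_n\leq C(n)$. We claim that $K_{n+1}\leq K_n+2^{-n}$ for $n\geq n_0$.

By the symmetry of $\cG$, it suffices to consider $p,q$ with $r(p)\leq n+1$, $n<r(q)\leq n+2$ and $\delta_y(p,q)\geq t_{n+1}$. Set
\[
\psi=\delta_y(p,\cdot)-t_n,\qquad w=\big(\cG(p,\cdot)-K_nv(p)v\big)_+,\qquad\phi=(e^{\tau\psi}-1)_+,\qquad\tau=e^{an/2}.
\]
The function $\phi$ is bounded and Lipschitz. On the open set $\{\psi>0\}$, the function $w$ is a subsolution for $P_\eps$, satisfies $w\leq Cv_p$, and vanishes where $r\leq n$. On $\{r>n\}$ we have, for large $n$,
\[
|\nabla\phi|^2\leq C\tau^2e^{-2ar}(1+\phi)^2\leq Ce^{-ar}(1+\phi^2)\leq\tfrac12W(1+\phi^2).
\]
By \eqref{polyH} and \eqref{id}, $\int W\phi^2w^2\leq\int w^2|\nabla\phi|^2$. Therefore
\[
\int W\phi^2w^2\leq\int_{\{\psi>0\}}Ww^2\leq C\int Wv_p^2\leq CQ_\eps(v_p)\leq C.
\]
For large $n$, on $B(q,1)$ we have $\psi\geq\frac{\delta}{n(n+1)}-e^{-a(n-1)}\geq\frac{\delta}{2n^2}$. The mean value inequality for subsolutions gives
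\[
w(q)\leq Cn^{k/2}\exp\Big(-\frac{\delta e^{an/2}}{2n^2}\Big).
\]
Since $v(p)v(q)\geq ce^{-Cn}$, this is at most $2^{-n}v(p)v(q)$ for large $n$. The claim follows.

Thus $\sup_nK_n\leq C$, and Lemma \ref{geo}(a) yields $\cG(x,z)\leq Cv(x)v(z)$ for $x\neq z$. By Harnack's inequality this is \eqref{ancona} when $\dd(x,z)\geq3\rho$. Otherwise $x,y,z$ are at bounded distance from one another, and \eqref{ancona} is trivial.
\end{proof}

\subsection{Estimates along the flats}
Let $H$ be one of $H_1,\dots,H_m$, of rank $\nu$, and put $r_H=\dd(\cdot,H)$. Fix a finite index subgroup $\Lambda\cong\Z^\nu$ of $H$. We regard it as a subset of $\R^\nu$, with the Euclidean norm $\|\cdot\|$. As noted in the proof of Lemma \ref{geo}, $r_H(x)=\dd(x,\Pi_Hx)+O(1)$.

\begin{lem}\label{pi}
There is a Lipschitz map $\pi:M\to\R^\nu$ such that
\[
\pi(b)=b\ \ (b\in\Lambda),\qquad|\nabla\pi|\leq Ce^{-ar_H},\qquad\|\pi(x)-\pi(\Pi_Hx)\|\leq C\ \ (x\in\Gamma).
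\]
In particular, for $b\in\Lambda$ and $p\in M$, we have $\|b\|\asymp|b|$ and
\begin{equation}\label{column}
\dd(p,b)\leq r_H(p)+C\big(1+\|\pi(p)-b\|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\dd^*$ be the distance obtained by multiplying the length element by $e^{-ar_H}$. We claim that $\|b-b'\|\leq C\dd^*(b,b')$ on $\Lambda$.

Take a path joining $b$ to $b'\neq b$. At the cost of a bounded factor in its $\dd^*$-length, we may assume that it visits $\Gamma$ at bounded intervals. By Lemma \ref{geo}(b),(d), $\Pi_H$ moves by a bounded amount between consecutive visits. Cut the path at points of $\Gamma$ into arcs whose endpoints have projections at distance between $D_0$ and $D_0+C$, allowing a smaller distance for the last arc. We have $r_H\leq\dd(y,\cdot)$ for $y\in H$. So by Lemma \ref{geo}(a),(d), every arc but the last has $\dd^*$-length at least $\delta(D_0)$. Hence $\|b-b'\|\leq C(1+\dd^*(b,b'))$. Since $\dd^*(b,b')\geq c$, the claim follows.

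Now extend each coordinate from $\Lambda$ to a $\dd^*$-Lipschitz function on $M$. The third property holds because a shortest path from $x$ to $H$ has $\dd^*$-length at most $1/a$.
\end{proof}

Let $\nabla_\Lambda$ denote the discrete gradient on $\Lambda\cong\Z^\nu$.

\begin{lem}\label{flat}
Consider a bounded family of $\Lambda$-invariant metrics. Then
\begin{equation}\label{grad}
\|\nabla_\Lambda\bar u\|_{\ell^2(\Lambda)}^2\leq CQ(u).
\end{equation}
If $\nu\geq3$, then \eqref{A1} holds and, for $f\geq0$ supported in $H$ and $R\geq1$,
\begin{equation}\label{flatH}
G[f]\leq C\sum_{b\in H}\jp b^2f(b)^2,\qquad\sum_{b\in\Lambda,\ \|b\|\leq R}G(b)\leq CR^2.
\end{equation}
If $\nu\geq5$, then $\sum_HG^2\leq C$.
\end{lem}

\begin{proof}
Amenable coverings preserve the bottom of the spectrum \cite{BMP}, so $\lambda_1(M/\Lambda)=\lambda_1(M)$. By \cite{Su} there is a $\Lambda$-invariant $h>0$ with $Ph=0$ and $h(o)=1$. We have $\bar u(b)=\int_{B_b}(u/h)\,h$, and $\int_{B_b}h$ does not depend on $b\in\Lambda$. The local Poincar\'e inequality for $u/h$, together with \eqref{gs}, gives \eqref{grad}.

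For $\nu\geq3$, the Hardy inequality on $\Z^\nu$ gives $\sum_\Lambda\jp b^{-2}\bar u(b)^2\leq CQ(u)$. Lemma \ref{dual} yields \eqref{A1} and the first estimate in \eqref{flatH} on $\Lambda$. It extends to $H$ by \eqref{har}. For the second estimate take $f=\mathbf 1_{\{\|b\|\leq2R\}}$.

Finally, \eqref{var} and \eqref{grad} show that the Fourier transform of $G|_\Lambda$ satisfies $0\leq\widehat G(\xi)\leq C\|\xi\|^{-2}$ on the dual torus. This bound is square integrable if $\nu\geq5$.
\end{proof}

\section{Proof of the inequalities in Theorem \ref{main}}\label{s5}

In this section and the next we consider a bounded family of $\Gamma$-invariant metrics, so that $G(x,y)=G(x^{-1}y)$. The first lemma adapts arguments of \cite{Go,DG}.

\begin{lem}\label{sq}
We have $\sum_{n\leq|x|<n+1}G(x)^2\leq C$ for all $n$, and $\sum_{H}G^2\leq C$ for each $H=H_i$.
\end{lem}

\begin{proof}
There are a finite set $\Sigma\subset\Gamma$ and $D$ such that, for all $x,z\in\Gamma$, some $\sigma\in\Sigma$ satisfies $(x^{-1}|\sigma z)_o\leq D$. Otherwise, passing to the limit, we would find $\xi,\xi'\in\partial Y$ with $\sigma\xi'=\xi$ for all $\sigma\in\Gamma$, which is impossible since $\Gamma$ is non-elementary.

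Let $a_n$ be the first sum in the statement. For $|x|,|z|\in[n,n+1)$ put $w=x\sigma z$, with $\sigma$ as above. Then $x\in I_D(o,w)$. By Lemma \ref{geo}(b), $|w|=2n+O(1)$, and each $w$ comes from boundedly many pairs $(x,z)$. By \eqref{super}, $G(x)G(z)\leq CG(w)$. Hence $a_n^2\leq C\sup_ja_j$. This supremum is finite, so it is at most $C$.

Let $\xi\in\partial Y$ be the parabolic point fixed by $H$. Choose $\gamma\in\Gamma$ and an open neighborhood $U$ of $\xi$ with $\gamma U\cap U=\emptyset$. The group $\Lambda$ acts properly discontinuously on $\partial Y\setminus\{\xi\}$. So it has a finite index subgroup $\Lambda'$ whose translates of $\partial Y\setminus U$ are pairwise disjoint. The sets $b\gamma U$, $b\in\Lambda'\setminus\{o\}$, are then pairwise disjoint subsets of $U$. Hence distinct $n$-tuples in $\Lambda'\setminus\{o\}$ give distinct products $b_1\gamma\cdots b_n\gamma$. By \eqref{super},
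\[
\Big(c\sum_{\Lambda'\setminus\{o\}}G^2\Big)^n\leq\sum_\Gamma G^2<\infty\qquad\forall\,n\geq1.
\]
Thus $\sum_{\Lambda'\setminus\{o\}}G^2\leq1/c$, and \eqref{har} completes the proof.
\end{proof}

\begin{lem}\label{deg}
Suppose that $H$ is degenerate. Then $\nu\geq5$ and
\begin{equation}\label{lower}
\sum_{b\in\Lambda,\ \|b\|\leq R}G_0(b)\geq cR^2\qquad\forall\,R\geq C.
\end{equation}
If moreover \eqref{H} holds for some $\beta\geq0$, then
\begin{equation}\label{mass}
\sum_{|x|\leq R}G_0(x)^2=O(R^{\beta-2})\qquad\text{as }R\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $T=\sum_\Lambda G$. Applying $G[f]\leq C\eps^{-1}\|f\|_2^2$ to indicators of large balls of $\Lambda$ shows that $T<\infty$. By assumption, $T\to\infty$ as $\eps\to0$. Put $\Phi=T^{-1}\sum_{b\in\Lambda}v_b$. By \eqref{super}, \eqref{ancona} and Lemma \ref{geo}(d),
\begin{equation}\label{Phi}
\Phi\asymp G(\Pi_Hx,x)\qquad\text{on }B_x.
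\end{equation}

Let $0\leq\zeta\in C_c^\infty(\R^\nu)$ equal $1$ on the unit ball, and let $u=\zeta(\pi/R)\,\Phi$ with $R$ large. If $B_x$ meets the support of $u$, then $\Pi_Hx$ lies in a set of $O(R^\nu)$ points. Together with $|\Delta\Phi|\leq C\Phi$, this shows that $u\in H^1(M)$. By \eqref{id} and Lemmas \ref{pi} and \ref{sq},
\begin{equation}\label{test}
Q_\eps(u)\leq CR^{\nu-2}\sum_zG(z)^2e^{-2a|z|}+CR^\nu T^{-1}\leq CR^{\nu-2},
\end{equation}
provided that $\eps$ is so small that $T\geq R^2$.

Let $f$ be the indicator of $\{b\in\Lambda:\|b\|\leq R/2\}$. By \eqref{var},
\[
cR^{2\nu}\leq\Big(\sum f\bar u\Big)^2\leq Q_\eps(u)\,G[f]\leq CR^{2\nu-2}\sum_{\|b\|\leq R}G_0(b).
\]
This is \eqref{lower}. Since $G_0\in\ell^2(\Lambda)$ by Lemma \ref{sq}, the sum in \eqref{lower} divided by $R^{\nu/2}$ tends to zero. Hence $\nu>4$.

Now assume \eqref{H}. Let $E_R=\{z:\Pi_Hz=o,\ |z|\leq2R\}$. On the balls $B_{bz}$, with $b\in\Lambda$, $\|b\|\leq R/2$ and $z\in E_R$, we have $u=\Phi$ and $r\leq CR$. Insert $u$ in \eqref{H}, use \eqref{Phi} and \eqref{test}, and let $\eps\to0$. This gives $\sum_{E_R}G_0^2=O(R^{\beta-2})$. For large $R$, every $x$ with $|x|\leq R$ can be written as $x=(\Pi_Hx)z$ with $z\in E_R$. So \eqref{mass} follows from \eqref{ancona} and Lemma \ref{sq}.
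\end{proof}

\noindent\textbf{Proof of $(H_3)$ and of Theorem \ref{main}(ii), (iv).}
Let $\alpha=0$ if no $H_i$ is degenerate, and $\alpha=2$ otherwise. For every $X\in\cX$ and every $F\geq0$ supported in $X$,
\begin{equation}\label{coset}
G[F]\leq C\sum_{y\in X}\big(1+\dd(\Pi_Xo,y)\big)^\alpha F(y)^2.
\end{equation}
For singletons and for cosets of nondegenerate subgroups this is Schur's test. For the other cosets it follows from \eqref{flatH}, because their rank is at least $5$. Here and in the rest of this proof the constants may depend on the metric.

We now sort pairs of points by the center of the triangle they form with $o$, as in the proof of (RD) in \cite{DS}. For finitely supported $f\geq0$ and $y\in X$, put
\[
F_X(y)=\sum_{x:\ X\in\cX(x),\ \Pi_Xx=y}f(x)G(y,x).
\]
Given $x,z$, apply Lemma \ref{geo}(e) to $o,x,z$. The resulting coset $X$ belongs to $\cX(x)\cap\cX(z)$, and two applications of \eqref{ancona} give
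\[
G(x,z)\leq CG(x,\Pi_Xx)\,G(\Pi_Xx,\Pi_Xz)\,G(\Pi_Xz,z).
\]
Hence $G[f]\leq C\sum_XG[F_X]$. Suppose that a weight $\omega(y,x)>0$ satisfies
\begin{equation}\label{omega}
\sup_{\eps,\,y}\ \sum_{x:\ y\in I(o,x)}\frac{G(y,x)^2}{\omega(y,x)}<\infty.
\end{equation}
Then \eqref{coset} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{Omega}
G[f]\leq C\sum_x\Omega(x)f(x)^2,\qquad\Omega(x):=\sum_{X\in\cX(x)}\ell_X(x)^\alpha\,\omega(\Pi_Xx,x).
\end{equation}
By Lemma \ref{dual}, a bound $\Omega(x)\leq C\jp x^\beta$ implies \eqref{H}. We make three choices of $\omega$.

\medskip
\noindent\textbf{Step 1: $\omega(y,x)=\jp x^{3/2}\jp y^{-1/2}$.} For $y\in I(o,x)$ we have $\jp x\asymp\jp y+\dd(y,x)$. By Lemma \ref{sq}, the sum in \eqref{omega} is at most $C\jp y^{1/2}\sum_{n\geq0}(\jp y+n)^{-3/2}\leq C$.

If $\alpha=0$, Lemma \ref{geo}(b) gives
\[
\Omega(x)\leq C\jp x^{3/2}\sum_{y\in I(o,x)}\jp y^{-1/2}\leq C\jp x^2.
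\]
So $(H_2)$ holds if no $H_i$ is degenerate. If $\alpha=2$, note that $\ell_X(x)\leq C\jp{\Pi_Xx}\leq C\jp x$ for $X\in\cX(x)$, by Lemma \ref{geo}(b),(d). Then Lemma \ref{geo}(f) gives
\[
\Omega(x)\leq C\jp x^2\sum_{X\in\cX(x)}\ell_X(x)\leq C\jp x^3.
\]
Thus $(H_3)$ always holds.

\medskip
\noindent\textbf{Step 2: $\omega=1$.} This choice satisfies \eqref{omega} if $M$ is convergent. By Lemma \ref{geo}(f), $\Omega(x)\leq C\jp x^2$. This completes the proof of (ii).

\medskip
\noindent\textbf{Step 3: proof of (iv).} The statement about the rank is in Lemma \ref{deg}. Suppose that $M$ is convergent and $\alpha=0$. Take $\omega(y,x)=(\#I_{D'}(y,x))^{-2}$, where $D'=D'(D_0)$ is as in Lemma \ref{geo}(c).

Order any two points of $I_{D'}(o,x)$ by their $Y$-distance to $x$, and apply Lemma \ref{geo}(c) and \eqref{ancona}. This shows that
\[
\sum_xG(x)^2\big(\#I_{D'}(o,x)\big)^2\leq C\Big(\sum_xG_0(x)^2\Big)^3,
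\]
so \eqref{omega} holds. Next, list the points $y_1,y_2,\dots$ of $I(o,x)$ by increasing $Y$-distance to $x$. Lemma \ref{geo}(c) gives $\#I_{D'}(y_j,x)\geq j$, and therefore $\Omega\leq C\sum_jj^{-2}$. Thus $(H_0)$ holds, which contradicts the definition of $\lambda_1(M)$. \qed

\section{Optimality issues: end of the proof of Theorem \ref{main}}\label{s6}

In view of \eqref{mass}, we need to know that the sums $\sum_{|x|\leq R}G_0(x)^2$ grow almost linearly as soon as they are unbounded. We first improve the decay of $G$ along the flats. In the next two lemmas the constants may depend on the metric, but \emph{they are uniform over the family if all the $H_i$ have rank at least $5$}.

\begin{lem}\label{tail}
For each $H=H_i$ and $0<t\leq1$,
\[
\sum_{b\in H}\jp b\,G_0(b)^2e^{-t|b|}\leq C\log(2/t).
\]
\end{lem}

\begin{proof}
Let $A_j$ be the sum of $G(b)^2$ over $b\in\Lambda$ with $2^j\leq\|b\|<2^{j+1}$. It suffices to show that $A_j\leq C2^{-j}$. By Lemma \ref{sq}, $A_j\leq C$.

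Let $R=2^j$ be large. Take a smooth function $0\leq\eta\leq1$ on $\R^\nu$ which equals $1$ on $\{3/4\leq\|z\|\leq3\}$ and is supported in $\{2/3\leq\|z\|\leq7/2\}$. Put $u=\eta(\pi/R)\,v_o$. On $B_x$ we have $v_o\leq CG(\Pi_Hx)G(\Pi_Hx,x)$. So \eqref{id} and Lemmas \ref{pi} and \ref{sq} give
\[
Q(u)\leq CR^{-2}(A_{j-1}+A_j+A_{j+1}).
\]
Moreover $A_j\leq\|\bar u\|_{\ell^2(\Lambda)}^2$ and $\|\bar u\|_{\ell^1(\Lambda)}\leq\sum_{\|b\|\leq4R}G(b)$. If $\nu\geq5$, the last sum is $O(R^2)$ by \eqref{flatH}. If $\nu\leq4$ it is bounded, since $H$ is not degenerate. In both cases $R^{-\nu}\|\bar u\|_1^2\leq C/R$.

Nash's inequality on $\Z^\nu$ states that $\|f\|_2^2\leq L^2\|\nabla_\Lambda f\|_2^2+CL^{-\nu}\|f\|_1^2$ for all $L>0$. Apply it to $\bar u$, with $L$ a small multiple of $R$, and use \eqref{grad}. We get
\[
A_j\leq\tfrac18(A_{j-1}+A_j+A_{j+1})+C2^{-j}\qquad(j\geq j_0).
\]
For large $C'$, the bounded sequence $E_j=A_j-C'2^{-j}$ satisfies $E_j\leq0$ for $j<j_0$, and $E_j\leq\frac38\sup_iE_i$ for $j\geq j_0$. Hence $E_j\leq0$ for all $j$.
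\end{proof}

Set $Z(t)=\sum_xG_0(x)^2e^{-t|x|}$. By Lemma \ref{sq}, this is finite for $t>0$.

\begin{lem}\label{Z}
If $M$ is divergent, then
\begin{equation}\label{Zlow}
Z(t)\geq\frac{c}{t\log(2/t)}\qquad\forall\,t\in(0,1].
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{geo}(f),
\[
-Z'(t)\leq C\sum_x\sum_{X\in\cX(x)}\ell_X(x)\,G_0(x)^2e^{-t|x|}.
\]
If $X\in\cX(x)$ is a coset of $H_i$, write $x=ybz$ with $y=\Pi_Xo$ and $yb=\Pi_Xx$. Then $b\in H_i$, $\ell_X(x)=\jp b$, and $(i,y,b,z)$ determines $(x,X)$. By \eqref{ancona} and Lemma \ref{geo}(b),(d),
\[
G_0(x)\leq CG_0(y)G_0(b)G_0(z),\qquad|x|\geq|y|+|b|+|z|-C.
\]
Lemma \ref{tail} now gives $-Z'(t)\leq CZ(t)^2\log(2/t)$. Since $1/Z(t)\to0$ as $t\to0$, integration yields \eqref{Zlow}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(iii).}
If \eqref{H} holds for some $\beta<3$, it holds for some $\beta\in(2,3)$. Then \eqref{mass} gives $Z(t)=O(t^{2-\beta})$ as $t\to0$. This contradicts \eqref{Zlow}. \qed

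\medskip
\noindent\textbf{End of the proof of Theorem \ref{main}(i).}
Suppose that \eqref{H} holds with $0\leq\beta<2$. Apply it to $\min(1+r,n)\,v_o$ and use \eqref{id}:
\[
c\int_{\{1+r<n\}}(1+r)^{2-\beta}v_o^2\leq C\int_{\{1+r<n\}}v_o^2+C.
\]
Outside a fixed ball, the integral on the right is absorbed by the left-hand side. Letting $n\to\infty$ we find $\|v_o\|_2\leq C$, so $M$ is convergent. By (iv), some $H_i$ is degenerate. Then \eqref{mass} holds, which is absurd for $\beta<2$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{pot}.}
Let $V=\gamma(1+r)^{-\alpha}$. Since $V\to0$ at infinity, the spectrum below $\lambda_1(M)$ is discrete.

If $\alpha>\beta(M)$, then $Q(u)-\int Vu^2\geq\frac12Q(u)-C\int_Bu^2$ for some ball $B$. By subcriticality, $Q$ controls the local $H^1$ norms. So the last form has finite index, by Rellich's theorem.

Conversely, suppose that there are finitely many eigenvalues. Then $Q(u)\geq\int Vu^2$ for all $u$ supported outside some ball, since otherwise there would be infinitely many negative directions with disjoint supports. By \eqref{ims} and subcriticality, $(H_\alpha)$ holds. Hence $\alpha\geq\beta(M)$. \qed

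\section{The examples: proof of Theorem \ref{example}}\label{s7}

\subsection{An intermediate value principle}

\begin{lem}\label{ivt}
Assume {\rm(IF)}, with all the $H_i$ of rank at least $5$. Let $(g_s)_{s\in[-1,1]}$ be a continuous path of $\Gamma$-invariant metrics. Suppose that no $H_i$ is degenerate for $g_{-1}$, and that $g_1$ is convergent. Then for some $s_*\in(-1,1)$ the metric $g_{s_*}$ is divergent and has a degenerate $H_i$.
\end{lem}

\begin{proof}
The path is an admissible family. We first show that $G_0(x)$ is continuous in $s$. The function $\lambda_1(g_s)$ is continuous. So for fixed $\eps$ the coercive forms $Q_\eps$, and hence $G(x)$, depend continuously on $s$.

Let $\phi=\min(r/R,1)$ with $R=\eps^{-1/2}$. By \eqref{id} and Lemma \ref{sq},
\[
\eps\int\phi^2v_o^2\leq Q_\eps(\phi v_o)\leq C/R,\qquad\int_{\{r<R\}}v_o^2\leq CR.
\]
Thus $\|v_o\|_2^2\leq C\eps^{-1/2}$. Since $-\partial_\eps G(x)=\int v_ov_x\leq\|v_o\|_2^2$, we get $0\leq G_0(x)-G(x)\leq C\sqrt\eps$, uniformly in $s$. So $G_0(x)$ is continuous in $s$. By Lemma \ref{sq}, so is $Z(t)$ for each $t>0$.

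The metric $g_s$ is divergent exactly when \eqref{Zlow} holds, and $H_i$ is degenerate exactly when \eqref{lower} holds. The constants in these inequalities do not depend on $s$. Therefore the sets
\[
\{s:\ g_s\text{ is divergent}\}\qquad\text{and}\qquad\{s:\text{ some }H_i\text{ is degenerate for }g_s\}
\]
are closed. By Theorem \ref{main}(iv) they cover $[-1,1]$. The point $-1$ belongs only to the first, and the point $1$ only to the second. By connectedness they meet at an interior point.
\end{proof}

\subsection{Construction of the metrics}
We start from Heintze's doubles. Let $N\geq6$, and take a noncompact hyperbolic $N$-manifold of finite volume whose cusp sections are tori $T_1,\dots,T_m$. Congruence subgroups of ${\rm SO}(N,1;\Z)$ provide examples, containing embedded balls of arbitrarily large radius. We choose disjoint cusp neighborhoods that avoid one such ball, whose radius is fixed below.

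Fix a smooth convex function $\varphi$ with $\varphi=1$ on $[0,1]$ and $\varphi(t)=e^{t-2}$ for $t\geq3$. Write each cusp neighborhood as $(-\infty,t_*]\times T_i$, with metric $\dd t^2+e^{2(t-2)}g_{T_i}$, where $g_{T_i}$ is flat. Replace it by $[0,t_*]\times T_i$, with metric $\dd t^2+\varphi(t)^2g_{T_i}$. We obtain a compact manifold $V$ of nonpositive curvature which is a product near its boundary.

Let $(M,g_0)$ be the universal cover of the double of $V$, and let $\Gamma$ be its deck group. Then (IF) holds with $H_i=\pi_1(T_i)\cong\Z^{N-1}$, see \cite[Section 1]{HK}. Let $o$ be the center of a lift of the embedded ball.

We claim that, for a suitable $t_*=t_*(N)$,
\begin{equation}\label{mu}
\lambda_1(g_0)\geq\mu>0,\qquad\text{with $\mu$ depending only on $N$.}
\end{equation}
Work on one lift of $V$. Cut $u$ off between $t=4$ and $t=3$ and use the Poincar\'e inequality of $\hn$. This gives $\int u^2\leq C\int|\nabla u|^2+C\int_{\{t\leq4\}}u^2$. Integrating along the $t$-lines from $[0,4]$ to $[t_*-1,t_*]$ gives
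\[
\int_{\{t\leq4\}}u^2\leq Ct_*\int|\nabla u|^2+Ce^{-t_*}\int u^2.
\]
Here $C$ depends only on $N$. Choosing $t_*$ large and summing over the lifts proves \eqref{mu}.

Fix $R_0$ such that the Euclidean $N$-ball of radius $R_0$ has first Dirichlet eigenvalue at most $\mu/2$. We take the embedded ball so large that it contains $\{\sinh r\leq R_0+2\}$. We use two deformations of $g_0$, depending on $\tau\in[0,1]$.

\medskip
\noindent\emph{Flattening a ball.} Let $\phi$ be smooth and nonincreasing, equal to $1$ on $[0,R_0]$ and to $0$ on $[R_0+1,\infty)$. In the coordinate $\sigma=\sinh r$, replace the hyperbolic metric of the ball by
\[
\frac{\dd\sigma^2}{1+\sigma^2K(\sigma)}+\sigma^2g_{\mathbb S^{N-1}},\qquad K=1-\tau\phi.
\]
The tangential and radial curvatures are $-K$ and $-K-\sigma K'/2$. Both are nonpositive.

\medskip
\noindent\emph{Thickening a flat.} Let $F$ be the lift of $T_1$ stabilized by $H_1$. It has a Euclidean collar $(-1,1)\times F$. Replace $\dd t^2$ there by $(1+\tau\psi(t))^2\dd t^2$, where $0\leq\psi\in C_c^\infty(-1,1)$ is even and has integral $2R_0$. The collar stays flat.

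\medskip
For $\tau=1$, each deformation creates a Euclidean ball of radius $R_0$. We perform them along sparse periodic sets, defined by two decreasing sequences of finite index subgroups of $\Gamma$.

Folding the double induces a surjection $\theta:\Gamma\to\pi_1(V)$, which is injective on every conjugate of every $H_i$. Its kernel $\Gamma_\infty$ is nontrivial, since the two groups have different cohomological dimensions. It is an infinite normal subgroup of a non-elementary relatively hyperbolic group, hence nonamenable. As $\pi_1(V)$ is residually finite, there are finite index subgroups $\Gamma_n$ decreasing to $\Gamma_\infty$.

There are also finite index subgroups $\Gamma_n'$ decreasing to $H_1$. To see this, recall that in a residually finite group every centralizer is an intersection of finite index subgroups. Each $H_i$ is its own centralizer, both in $\pi_1(V)$ and in $\Gamma$. It thus suffices to check that $\Gamma$ is residually finite. It is the fundamental group of a graph of groups with two vertex groups $\pi_1(V)$ and edge groups $H_i$. By the fact just recalled, a given reduced word remains reduced when both vertex groups are replaced by the same, sufficiently large, finite quotient. So every nontrivial element survives in a virtually free group, and hence in a finite group.

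Let $g^-_{n,\tau}$ be the metric obtained by flattening the balls centered at the points of $\Gamma_n$. Let $g^+_{n,\tau}$ be the metric obtained by thickening the flats $xF$, $x\in\Gamma_n'$. These metrics are smooth and nonpositively curved. They are invariant under $\Gamma_n$ and $\Gamma_n'$ respectively, and they equal $g_0$ for $\tau=0$.

\begin{lem}\label{adm}
For $\rho$ large, the families $\{g^-_{n,1}\}_n$ and $\{g^+_{n,1}\}_n$ are admissible.
\end{lem}

\begin{proof}
Both families are bounded. Condition \eqref{A1} follows from Lemma \ref{sub} for the first family and from Lemma \ref{flat} for the second.

Choose $\rho$, independently of $n$, such that each of these metrics $g$ equals $g_0$ outside the $(\rho-1)$-neighborhood of $\Gamma_g$. Take $\zeta_1^2+\zeta_2^2=1$ with bounded gradients, where $\zeta_2=0$ on this neighborhood and $\zeta_2=1$ outside the $\rho$-neighborhood. Since $\lambda_1(g)\leq\mu/2$, \eqref{mu} gives $Q(\zeta_2u)\geq\frac\mu2\int\zeta_2^2u^2$. Now \eqref{A2} follows from \eqref{ims}.
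\end{proof}

Thus Propositions \ref{poly} and \ref{anc} hold for both families, with constants independent of $n$.

\subsection{The two ends of the path}

\begin{lem}\label{plus}
For large $n$, the metric $g^+_{n,1}$ is convergent.
\end{lem}

\begin{proof}
Let $L\geq\rho$. For $n$ large, distinct cosets of $H_1$ contained in $\Gamma_n'$ are at distance at least $4L$ from one another. For each such coset $X\neq H_1$ put $y_X=\Pi_Xo$. The balls $B(y_X,2L)$ are pairwise disjoint and do not meet $B_o$. Let $\phi_X$ be a cutoff between $B(y_X,L)$ and $B(y_X,2L)$. By \eqref{A1} and \eqref{id},
\[
G(y_X)^2\leq CQ(\phi_Xv_o)\leq CL^{-2}\int_{B(y_X,2L)}v_o^2.
\]
By \eqref{ancona}, $\sum_XG^2\leq CG(y_X)^2\sum_{H_1}G^2$. Since $N-1\geq5$, Lemma \ref{flat} gives $\sum_{H_1}G^2\leq C$. Applying \eqref{A2} to $v_o$, we obtain
\[
\|v_o\|_2^2\leq C+C\sum_{\Gamma_n'}G^2\leq C+CL^{-2}\|v_o\|_2^2.
\]
The constant does not depend on $L$, $n$ or $\eps$. Taking $L$ large gives $\sup_\eps\|v_o\|_2<\infty$.
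\end{proof}

\begin{lem}\label{minus}
For large $n$, none of the groups $\Gamma_n\cap\gamma H_i\gamma^{-1}$, $\gamma\in\Gamma$, is degenerate for $g^-_{n,1}$.
\end{lem}

\begin{proof}
Let $X=\gamma H_i$ and $r_X=\dd(\cdot,X)$, and let $\pi$ be the map of Lemma \ref{pi} composed with $\gamma^{-1}$. No constant below depends on $X$ or $n$. Fix a small $\kappa\in(0,a]$, and for $u\in C_c^\infty(M)$ put $J=\int e^{-2\kappa r_X}u^2$. We shall prove that $J\leq CQ(u)$ for large $n$. By \eqref{A2w},
\begin{equation}\label{J}
J\leq CQ(u)+C_1\sum_{x\in\Gamma_n}e^{-2\kappa r_X(x)}\int_{B_x}u^2.
\end{equation}

Let $\zeta$ be smooth and supported in the unit ball of $\R^\nu$, with $\int\zeta^2=1$. For $R\geq1$ and $z\in\R^\nu$ put $\zeta_{z,R}=R^{-\nu/2}\zeta((\pi-z)/R)$. The integral form of \eqref{ims} gives
\begin{equation}\label{loc}
\int_{\R^\nu}Q(\zeta_{z,R}u)\,\dd z\leq Q(u)+CR^{-2}J.
\end{equation}
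By \eqref{column}, there is $y_z\in X$ such that $\dd(y_z,\cdot)\leq r_X+CR$ on the support of $\zeta_{z,R}$.

\medskip
\noindent\textbf{Step 1: points far from $X$.} Take $R=1$ and apply \eqref{polyH}, with center $y_z$, to $\zeta_{z,1}u$. Then \eqref{loc} yields
\[
\int(1+r_X)^{-k}u^2\leq C\big(Q(u)+J\big).
\]
Since $(1+t)^ke^{-2\kappa t}\to0$, we can fix $L$ such that the points with $r_X(x)>L$ contribute at most $\frac14(Q(u)+J)$ to the right-hand side of \eqref{J}.

\medskip
\noindent\textbf{Step 2: points close to $X$.} Let $E=\{x\in\Gamma_n:r_X(x)\leq L\}$. Each $x\in E$ has the form $yw$ with $y\in X$ and $|w|\leq L$. Let $K_L$ be the number of possible $w$.

If two distinct points $x,x'\in E$ have the same $w$, then $x^{-1}x'$ is a nontrivial element of $\Gamma_n$ that is conjugate into $H_i$. It is therefore not in $\Gamma_\infty$, and
\[
\dd(x,x')\geq\min\{|y|:y\in\Gamma_n\setminus\Gamma_\infty\}\longrightarrow\infty\qquad(n\to\infty).
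\]
The points $x\in E$ for which $B_x$ meets the support of $\zeta_{z,R}$ lie within distance $L+CR$ of $y_z$. So for $n\geq n(R)$ there are at most $K_L$ of them. By \eqref{A1} and \eqref{loc},
\[
\sum_{x\in E}\int_{B_x}u^2\leq C_2K_L\big(Q(u)+R^{-2}J\big).
\]
Choose $R$ with $C_1C_2K_LR^{-2}\leq\frac14$, and then $n\geq n(R)$. Now \eqref{J} gives $J\leq CQ(u)$.

\medskip
By Lemma \ref{dual}, $G[f]\leq C\|f\|_2^2$ for $f\geq0$ supported in $X$. Let $\Lambda'=\Gamma_n\cap\gamma H_i\gamma^{-1}\cong\Z^\nu$. Taking for $f$ the indicators of large cubes in $\Lambda'\gamma\subset X$, we get $\sum_{b\in\Lambda'}G_0(\gamma,b\gamma)<\infty$. By \eqref{har}, $\sum_{\Lambda'}G_0<\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{example}.}
Fix $n$ as in Lemmas \ref{plus} and \ref{minus}. Put $g_s=g^-_{n,-s}$ for $s\leq0$ and $g_s=g^+_{n,s}$ for $s\geq0$. These nonpositively curved metrics descend to the closed manifold $M/\Gamma^*$, where $\Gamma^*=\Gamma_n\cap\Gamma_n'$. The group $\Gamma^*$ satisfies (IF), with peripheral subgroups of the form $\Gamma^*\cap\gamma H_i\gamma^{-1}$, all of rank $N-1\geq5$. Statements (i) and (ii) are Lemmas \ref{minus} and \ref{plus}. Statement (iii) follows from Lemma \ref{ivt}, applied to $\Gamma^*$, and from Theorem \ref{main}. \qed

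\medskip
\noindent\textbf{Proof of Corollary \ref{heat}.}
Let $\vartheta(t)=\int_{B_o}e^{-tP}\mathbf 1_{B_o}$. By the spectral theorem, $\vartheta$ is nonincreasing and
\[
\int_0^\infty t\,\vartheta(t)\,\dd t=\sup_\eps\|v_o\|_2^2<\infty.
\]
Hence $t^2\vartheta(t)\to0$. The parabolic Harnack inequality gives $e^{\lambda_1t}k_t(o,o)\leq C\vartheta(t+1)$ for $t\geq1$. \qed

\end{document}
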